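\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{A simple proof of Andersson's theorem on the power sum problems
of Montgomery and Tur\'an}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersson proved that
$\inf_{|z_k|=1}\max_{\nu=1,\ldots,n^h}\abs{\sum_{k=1}^n z_k^\nu}
\le (h-1+o(1))\sqrt n$ for every integer $h\ge2$. His proof depends, through an
estimate of Katz, on the Riemann hypothesis for curves over finite fields. We
replace this input by an Euler product and one dimension count for polynomials
in a single variable. We recover his upper and lower bounds in full, and sharpen
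his error term $O(n^{0.2625+\epsilon})$ to $O(n^{0.2625}\sqrt{h\log n})$,
uniformly in $h$. The only result quoted is a bound for gaps between primes.
\end{abstract}

\section{Introduction}

Write $S_\nu=z_1^\nu+\cdots+z_n^\nu$. A basic question of Tur\'an's power sum
theory concerns the size of
\[
 U(n,M)=\inf_{|z_k|=1}\ \max_{1\le\nu\le M}|S_\nu|
 \qquad\text{and}\qquad
 V(n,M)=\inf_{|z_k|\ge1}\ \max_{1\le\nu\le M}|S_\nu|,
\]
where $\nu$ runs over integers. Clearly $V\le U$. Our aim is a short and complete
proof of Andersson's estimates \cite{A} for these quantities when $M$ is a power
of $n$.

Fix $B>1$. Montgomery \cite[p.~100]{Mont} showed that $U(n,n^B)\gg\sqrt n$, while
the random construction of Erd\H os and R\'enyi \cite{ER} gives
$U(n,M)\le\sqrt{6n\log(M+1)}$. The gap between these bounds was the subject of
two problems.

\begin{prob}[Montgomery {\cite[Problem 13]{Mont}}]
Prove that $U(n,n^B)\ll_B\sqrt n$.
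\end{prob}

\begin{prob}[Tur\'an {\cite[Problem 54]{Turan}}]
Is there a function $w(n)\nearrow\infty$ for which
\[
 \max_{1\le\nu\le n^{100}}\Bigl|\sum_{k=1}^n b_kz_k^\nu\Bigr|
 >\frac{w(n)}{\sqrt n}\sum_{k=1}^n b_k
\]
whenever $b_k>0$ and $|z_k|=1$?
\end{prob}

Andersson \cite{A} settled both. For prime powers $n$ he gave an explicit
construction and quoted a character sum estimate of Katz \cite{Katz}. The
difficulty lies in that estimate, which rests on Weil's Riemann hypothesis for
curves (compare \cite{Weil}). To keep the constant for general $n$ he adapted a
subset lemma from \cite[Section 6]{A10}, which is proved by expanding high
moments over set partitions.

There are two standard elementary routes to bounds of Weil's type. That of
Stepanov \cite{Step} and Schmidt \cite{Schmidt} constructs zeros of high
multiplicity by means of derivatives or hyperderivatives; see
\cite[\S18.23]{WZ} for a recent account. That of Bombieri \cite{Bomb} works on
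the curve and uses the Riemann--Roch theorem. We borrow Bombieri's use of the
Frobenius map, but need no curve, no Riemann--Roch theorem and no derivatives.
Our auxiliary polynomial has one variable and only has to vanish once at each
point counted. It is nonzero because its terms vanish to different orders at the
origin. For general $n$ we delete points one at a time, which removes the moment
computation.

\section{Main results}

Lemma 1 and Theorems 1 and 2 are numbered as in \cite{A}. The lemma treats prime
powers, and Section 3 proves it from first principles.

\begin{lem}\label{pp}
If $q$ is a prime power and $h\ge2$ is an integer, there are $z_1,\ldots,z_q$ on
the unit circle with
\[
 \Bigl|\sum_{k=1}^q z_k^\nu\Bigr|\le(h-1)\sqrt q
 \qquad(\nu=1,\ldots,q^h-2).
\]
\end{lem}

The first theorem gives the order of magnitude for all $n$.

\begin{thm}\label{order}
Fix $\delta>0$. Uniformly for $1+\delta\le B\le n$,
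\[
 \sqrt{Bn}\ll_\delta U(n,n^B)\ll B\sqrt n .
\]
For $2\le B\le n$ the same bounds hold for $V(n,n^B)$.
\end{thm}

\begin{cor}
The assertion of Problem 1 is true, and the answer to Problem 2 is no.
\end{cor}

\begin{proof}
Use the upper bound, taking $B=100$ and all $b_k=1$ for Problem 2.
\end{proof}

The main theorem, proved in Section 4, supplies the constants.

\begin{thm}\label{main}
Let $2\le h\le n$ be integers, $l=\lfloor h/2\rfloor$ and $C_h=(l!)^{1/(2l)}$.
Then
\[
 C_h\sqrt{n-l}\le V(n,n^h)\le U(n,n^h)
 \le(h-1)\sqrt n+O\bigl(n^{0.2625}\sqrt{h\log n}\,\bigr),
\]
with an absolute implied constant.
\end{thm}

For fixed $h$ the left side is $C_h\sqrt n-O(n^{-1/2})$ and the error on the
right is $O(n^{0.2625+\epsilon})$, so this contains \cite[Theorem 2]{A}. Being
uniform in $h$, it also yields Theorem \ref{order}.

\begin{proof}[Proof of Theorem \ref{order}]
For the upper bound take $h=\lceil B\rceil$ in Theorem \ref{main}. For the lower
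bound when $B\ge2$ take $h=\lfloor B\rfloor$, so that
$C_h^2\ge l/e\ge B/(4e)$ and $n-l\ge n/2$.

When $1+\delta\le B<2$ and $|z_k|=1$ we use the classical Fej\'er kernel
argument. Put $M=\lfloor n^B\rfloor$. The kernel
$\sum_{|\nu|\le M}(1-\frac{|\nu|}{M+1})z^\nu$ is nonnegative on the unit circle
and equals $M+1$ at $z=1$. Summing it over all $n^2$ ratios $z=z_j/z_k$ gives
\[
 n(M+1)\le n^2+M\max_{1\le\nu\le M}|S_\nu|^2 .
\]
The maximum is therefore at least $n-n^2/(M+1)\ge(1-2^{-\delta})n$.
\end{proof}

\section{Proof of Lemma 1}

The following count takes the place of Weil's theorem.

\begin{lem}\label{count}
Let $m,t\ge2$ be integers such that $s=mt+1$ is a prime power. Suppose that
$A\in\F_{s^2}[X]$ has degree at most $s$ and has a zero of order exactly $t$ at
some point of $\F_{s^2}$. Then for each $a\in\F_{s^2}^*$ the equation
$A(x)^{s+1}=a$ has at most $s(t+2m)$ solutions $x\in\F_{s^2}$.
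\end{lem}

\begin{proof}
Translate so that the zero is at the origin, and put $K=t+m$. Note that
$K\le mt<s$. For coefficients $c_{ijk}\in\F_{s^2}$, indexed by $0\le i<t$,
$0\le j<m$ and $0\le k<K$, let
\[
 F=\sum_{i,j,k}c_{ijk}\,X^iA^jX^{sk},\qquad
 G=\sum_{i,j,k}c_{ijk}^{\,s}\,X^{si}a^jA^{m-1-j}X^k .
\]
A solution $x$ satisfies $x^{s^2}=x$, $A(x)\ne0$ and $A(x)^s=a/A(x)$, so
\begin{equation}\label{FG}
 A(x)^{m-1}F(x)^s=G(x).
\end{equation}
Since $\deg G<s(K-2)+K$, the identity $G=0$ amounts to $s(K-2)+K$ homogeneous
linear equations in the $(s-1)K$ unknowns $c_{ijk}^{\,s}$. The unknowns
outnumber the equations by $2(s-K)>0$. As $c\mapsto c^s$ permutes $\F_{s^2}$, we
can choose the $c_{ijk}$, not all zero, so that $G=0$. By \eqref{FG} every
solution is then a root of $F$.

The polynomial $X^iA^jX^{sk}$ vanishes at the origin to order exactly
$i+tj+sk$. These orders are distinct, because $i<t$ and $i+tj<s$. Hence
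$F\ne0$, and the number of solutions is at most
$\deg F\le t+s(m-1)+s(K-1)\le s(t+2m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pp}]
We work in an algebraic closure of $\F_q$. Let $E=\F_{q^h}=\F_q(\omega)$ and
$m=q^h-1$. We shall prove Katz's estimate
\begin{equation}\label{katz}
 \Bigl|\sum_{x\in\F_q}\chi(\omega-x)\Bigr|\le(h-1)\sqrt q
\end{equation}
for every nontrivial character $\chi$ of $E^*$. This suffices: take a character
$\psi$ of order $m$ of the cyclic group $E^*$, let the $z_k$ be the $q$ numbers
$\psi(\omega-x)$ with $x\in\F_q$, and apply \eqref{katz} to $\chi=\psi^\nu$ for
$0<\nu<m$.

\medskip\noindent\emph{Step 1: the Euler product.}
Put $\chi(0)=0$. Unique factorization in $\F_q[X]$ gives the identity of formal
power series
\[
 L(T)=\sum_f\chi(f(\omega))T^{\deg f}
     =\prod_P\bigl(1-\chi(P(\omega))T^{\deg P}\bigr)^{-1},
\]
where $f$ runs over the monic polynomials and $P$ over the monic irreducible
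ones. If $\deg f\ge h$, then varying the lowest $h$ coefficients of $f$ makes
$f(\omega)$ run once through $E$, so these terms cancel. Thus
$L(T)=\prod_{j=1}^{h-1}(1-\alpha_jT)$ for some complex numbers $\alpha_j$,
possibly zero.

For $r\ge1$ let
\[
 N_r(X)=\prod_{i=0}^{r-1}\bigl(\omega-X^{q^i}\bigr).
\]
The elements of $\F_{q^r}$ are the roots of those $P$ whose degree $d$ divides
$r$. At each of the $d$ roots $x$ of such a $P$ we have
$N_r(x)=P(\omega)^{r/d}\in E$. Comparing coefficients of $T^r$ in $\log L(T)$
now gives
\begin{equation}\label{trace}
 -\sum_{j=1}^{h-1}\alpha_j^r
 =\sum_{d\mid r}\ \sum_{\deg P=d}d\,\chi(P(\omega))^{r/d}
 =\sum_{x\in\F_{q^r}}\chi(N_r(x)).
\end{equation}
The case $r=1$ shows that \eqref{katz} holds if all $|\alpha_j|\le\sqrt q$.

\medskip\noindent\emph{Step 2: the count.}
For an integer $u\ge2$ put
\[
 s=q^{hu},\qquad t=\frac{s-1}m=1+q^h+\cdots+q^{h(u-1)},\qquad A=N_{hu}.
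\]
Then $\deg A=(s-1)/(q-1)<s$. The factor $\omega-X^{q^i}$ vanishes at $\omega$
precisely when $h\mid i$, in which case it equals $(\omega-X)^{q^i}$. So $A$ has
a zero of order exactly $t$ at $\omega$, and Lemma \ref{count} applies. Moreover
$N_{2hu}=A^{s+1}$, because $\omega^s=\omega$.

For $a\in E^*$ let $\rho(a)$ be the number of $x\in\F_{s^2}$ with
$A(x)^{s+1}=a$, and put $R=s(t+2m)$. We have $\rho(a)\le R$ by Lemma
\ref{count}. We also have $\sum_a\rho(a)\ge s^2-s$, since $A^{s+1}$ maps
$\F_{s^2}$ into $E$ and $A$ has at most $s$ roots. From \eqref{trace} and
$\sum_a\chi(a)=0$ we obtain
\begin{equation}\label{crude}
 \Bigl|\sum_{j=1}^{h-1}\alpha_j^{2hu}\Bigr|
 =\Bigl|\sum_{a\in E^*}\chi(a)\bigl(R-\rho(a)\bigr)\Bigr|
 \le mR-(s^2-s)=2m^2q^{hu}.
\end{equation}

\medskip\noindent\emph{Step 3: the size of the $\alpha_j$.}
Since $m$ does not depend on $u$, it follows from \eqref{crude} that the Taylor
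series of $\sum_j(1-\alpha_j^{2h}T)^{-1}$ converges for $|T|<q^{-h}$. This
rational function has a pole at $\alpha_j^{-2h}$ whenever $\alpha_j\ne0$, for
terms with the same pole are equal and cannot cancel. Hence
$|\alpha_j|\le\sqrt q$ for all $j$.
\end{proof}

\begin{rem}
The choice of the $z_k$ is Andersson's. He was led to it by the sets of Bose and
Chowla \cite{BC}, and the sums \eqref{katz} also occur in Chung \cite{Chung}.
Steps 1 and 3 are classical, as is the use of upper bounds for all the fibres to
obtain cancellation; see \cite{Schmidt,Bomb}.
\end{rem}

\begin{rem}
The simplification is Lemma \ref{count}, together with its direct application to
$N_{hu}$. I have not seen the lemma in this form, but it descends from
Bombieri's version \cite{Bomb} of Stepanov's method, for which see also
\cite[Section 4]{Tao}. Indeed, if $A=f^t$, then $A(x)=y^s/y$ on the curve
$y^m=f(x)$, and the terms of $F$ are the products
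$(x^iy^{-j})(x^ky^j)^s$, much as in Bombieri's auxiliary function. We have kept
only products that depend on $x$ alone, and this is why the curve is not needed.
\end{rem}

\section{Proof of Theorem 2}

We begin with the lower bound, which is due to Andersson \cite{A96} and follows
from an argument of Cassels \cite{Cassels}. Let $|z_k|\ge1$, and expand
$|S_\nu|^{2l}$ into the $n^{2l}$ terms
$(z_{i_1}\cdots z_{i_l}\bar z_{j_1}\cdots\bar z_{j_l})^\nu$. In
$D=l!\,n(n-1)\cdots(n-l+1)$ of them the $i$'s are distinct and the $j$'s are a
permutation of the $i$'s. Each of these is real and at least $1$. The other
$J=n^{2l}-D$ terms therefore form a real power sum
$\sigma_\nu=w_1^\nu+\cdots+w_J^\nu$. If $\sigma_1,\ldots,\sigma_{J+1}$ were all
negative, then
\[
 \prod_{j=1}^J(1-w_jT)=\exp\Bigl(-\sum_{\nu\ge1}\frac{\sigma_\nu}{\nu}T^\nu\Bigr)
\]
would have a positive coefficient at $T^{J+1}$, which is absurd. So for some
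$\nu\le J+1\le n^h$ we have $|S_\nu|^{2l}\ge D\ge l!\,(n-l)^l$, as required.

For the upper bound we follow \cite{A} in passing to a subset of the points of
Lemma \ref{pp}. We use a weak form of Hoeffding's inequality for sampling
without replacement \cite{Hoeff}, and include its martingale proof (compare
Serfling \cite{Serf}).

\begin{lem}\label{sample}
Let $1\le n<q$, let $u_1,\ldots,u_q\in[-1,1]$, and let $I$ be a uniformly random
$n$-element subset of $\{1,\ldots,q\}$. Then for $y>0$,
\[
 \Pr\Bigl(\sum_{k\in I}u_k-\frac nq\sum_{k=1}^qu_k\ge y\Bigr)
 \le\exp\Bigl(-\frac{y^2}{8(q-n)}\Bigr).
\]
\end{lem}

\begin{proof}
Produce $I$ by deleting uniformly random indices one at a time, and let $\mu_j$
be the average of the remaining $u_k$ when $j$ indices are left. If $j>n$ and
$k$ is deleted next, then
\[
 Y_j:=n(\mu_{j-1}-\mu_j)=\frac n{j-1}(\mu_j-u_k).
\]
Given the earlier deletions, $Y_j$ has mean zero and $|Y_j|\le2$. By convexity
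the conditional mean of $e^{\lambda Y_j}$ is at most
$\cosh2\lambda\le e^{2\lambda^2}$. Thus
$\mathbb E\,e^{\lambda n(\mu_n-\mu_q)}\le e^{2\lambda^2(q-n)}$. Now apply
Markov's inequality with $\lambda=y/(4(q-n))$.
\end{proof}

Let $q>n$ be a prime power, so that $n^h\le q^h-2$, and take $z_1,\ldots,z_q$
from Lemma \ref{pp}. Apply Lemma \ref{sample}, with $y^2=8(q-n)\log(5n^h)$, to
each of the $4n^h$ sequences
\[
 u_k=\pm\operatorname{Re}z_k^\nu,\qquad u_k=\pm\operatorname{Im}z_k^\nu
 \qquad(\nu=1,\ldots,n^h).
\]
The probabilities add up to at most $4/5$. Hence there is an $n$-element set $I$
such that, for all these $\nu$,
\[
 \Bigl|\sum_{k\in I}z_k^\nu\Bigr|
 \le\frac nq\Bigl|\sum_{k=1}^qz_k^\nu\Bigr|+\sqrt2\,y
 \le(h-1)\frac n{\sqrt q}+\sqrt2\,y .
\]
We have shown that, for every prime power $q>n$,
\begin{equation}\label{explicit}
 U(n,n^h)\le(h-1)\sqrt n+4\sqrt{(q-n)\log(5n^h)} .
\end{equation}
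Finally, as in \cite{A}, we quote the theorem of Baker, Harman and Pintz
\cite{BHP}: for all sufficiently large $x$ the interval $[x-x^{0.525},x]$
contains a prime. Taking $x=n+2n^{0.525}$ shows that the least prime $q>n$
satisfies $q-n\ll n^{0.525}$. Inserting this in \eqref{explicit} proves Theorem
\ref{main}. \qed

\begin{rem}
For fixed $h$, the theorem of \cite{BHP} serves only to give the exponent
$0.2625$. The bound $(h-1+o(1))\sqrt n$ follows from \eqref{explicit} as soon as
$q-n=o(n/\log n)$, and for this the prime number theorem with its classical
error term is enough.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A96} J. Andersson, On some power sum problems of Tur\'an and Erd\H os,
\emph{Acta Math. Hungar.} 70 (1996), 305--316.

\bibitem{A10} J. Andersson, Tur\'an's problem 10 revisited, arXiv:math/0609271.

\bibitem{A} J. Andersson, On some power sum problems of Montgomery and Tur\'an,
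arXiv:0706.4131.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between
consecutive primes, II, \emph{Proc. London Math. Soc.} (3) 83 (2001), 532--562.

\bibitem{Bomb} E. Bombieri, Counting points on curves over finite fields
(d'apr\`es S. A. Stepanov), S\'eminaire Bourbaki, Exp.~430, Lecture Notes in
Math. 383, Springer, 1974, 234--241.

\bibitem{BC} R. C. Bose and S. Chowla, Theorems in the additive theory of
numbers, \emph{Comment. Math. Helv.} 37 (1962/63), 141--147.

\bibitem{Cassels} J. W. S. Cassels, On the sums of powers of complex numbers,
\emph{Acta Math. Acad. Sci. Hungar.} 7 (1956), 283--289.

\bibitem{Chung} F. R. K. Chung, Diameters and eigenvalues,
\emph{J. Amer. Math. Soc.} 2 (1989), 187--196.

\bibitem{ER} P. Erd\H os and A. R\'enyi, A probabilistic approach to problems of
Diophantine approximation, \emph{Illinois J. Math.} 1 (1957), 303--315.

\bibitem{Hoeff} W. Hoeffding, Probability inequalities for sums of bounded random
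variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Katz} N. M. Katz, An estimate for character sums,
\emph{J. Amer. Math. Soc.} 2 (1989), 197--200.

\bibitem{Mont} H. L. Montgomery, \emph{Ten Lectures on the Interface between
Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conference Series
84, Amer. Math. Soc., 1994.

\bibitem{Schmidt} W. M. Schmidt, \emph{Equations over Finite Fields: An
Elementary Approach}, Lecture Notes in Math. 536, Springer, 1976.

\bibitem{Serf} R. J. Serfling, Probability inequalities for the sum in sampling
without replacement, \emph{Ann. Statist.} 2 (1974), 39--48.

\bibitem{Step} S. A. Stepanov, On the number of points of a hyperelliptic curve
over a finite prime field, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 33 (1969),
1171--1181.

\bibitem{Tao} T. Tao, Algebraic combinatorial geometry: the polynomial method in
arithmetic combinatorics, incidence combinatorics, and number theory,
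arXiv:1310.6482.

\bibitem{Turan} P. Tur\'an, \emph{On a New Method of Analysis and its
Applications}, Wiley, 1984.

\bibitem{Weil} A. Weil, On some exponential sums,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 34 (1948), 204--207.

\bibitem{WZ} H. Wu and L. Zhu, \emph{Finite Fields: Root Sets, Frobenius, and
Algebraic Structure}, arXiv:2610.36727.

\end{thebibliography}

\end{document}
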